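\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ph}{\varphi}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}{\smallsetminus}

\title{Fano manifolds with an elementary contraction\\ of a divisor onto a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$ and Picard number $\rho_X$. An elementary contraction of $X$ has type $(n-1,k)$ if it is birational and maps its exceptional divisor onto a variety of dimension $k$. For $k\leq 1$, such a contraction forces $\rho_X$ to be small.

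If $k=0$ and $n\geq 3$, then $\rho_X\leq 3$ \cite[Prop.~5]{Tsu06}, \cite[Prop.~3.1]{Cas09}, and the case of equality is classified in \cite{Fuj}. If $k=1$ and $n\geq 4$, Casagrande proved that $\rho_X\leq 5$ \cite[Th.~1.1]{Cas09}. Here the case of equality was classified by Tsukioka for smooth blow-ups \cite{Tsu10}, and by Casagrande, Romano and Secci in general \cite[Th.~1.8]{CRS}.

These bounds are now explained by the theory of the Lefschetz defect \cite{Cas12,CRS,Cas26}: for $k\leq 1$, the curves in the exceptional divisor span a subspace of $\N(X)$ of dimension $k+1$. For $k=2$ this explanation is not available, since a surface can have any Picard number. We obtain the optimal bound in this case, with no assumption on the singularities of the contraction or on the other extremal rays.

\begin{thm}\label{main}
Let $X$ be a smooth Fano variety of dimension $n\geq 5$, and let $\ph\colon X\to Y$ be an elementary contraction of type $(n-1,2)$.

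Then $\rho_X\leq 12$. Moreover if $\rho_X\geq 7$, then $X\cong S\times T$ and $\ph=\mathrm{id}_S\times\psi$, where:
\begin{enumerate}[$\bullet$]
\item $S$ is a del Pezzo surface;
\item $T$ is a smooth Fano variety with $\rho_T\leq 3$, and $\psi$ is an elementary contraction of $T$ sending a divisor to a point.
\end{enumerate}
In particular $\rho_X=12$ exactly when $X$ is such a product with $\rho_S=9$ and $\rho_T=3$.
\end{thm}

The numbers $12$ and $7$ are optimal for every $n\geq 5$, see Ex.~\ref{ex}. Products of two del Pezzo surfaces show that the bound fails for $n=4$. The theorem contains Casagrande's bound: if $X$ has a contraction of type $(n-1,1)$, apply it to $\pr^1\times X$.

Together with the results for $k\leq 1$, it has the following consequence in dimension $5$.

\begin{corollary}
Let $X$ be a smooth Fano $5$-fold. Then at least one of the following holds:
\begin{enumerate}[$(i)$]
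\item $\rho_X\leq 6$;
\item $X$ is the product of a del Pezzo surface and a Fano $3$-fold, and $\rho_X\leq 12$;
\item every divisorial elementary contraction of $X$ has type $(4,3)$.
\end{enumerate}
\end{corollary}

We deduce Th.~\ref{main} from \cite{Cas12,CRS} and the next statement, whose proof occupies most of the paper.

\begin{thm}\label{four}
Let $X$ be as in Th.~\ref{main}. Then $X$ contains a prime divisor $D$ whose curves span a subspace of $\N(X)$ of dimension at most $4$.
\end{thm}

Let us describe the method. The approach of \cite{Cas09} is to run a Mori program for $-E$, where $E=\Exc(\ph)$. In our situation this program may contain flips that we cannot count. We assume instead that Th.~\ref{four} fails, and study the rational curves of anticanonical degree $1$ and $2$ that meet $E$. Whenever two such curves meet, their union deforms, and the deformations tend to sweep out a divisor carrying few numerical classes (Lemma~\ref{smooth}).

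In section~\ref{lines} we show that a general non-trivial fiber of $\ph$ meets no rational curve of degree $1$, except those it contains. In section~\ref{conics} we show that the rational curves of degree $2$ meeting it have classes in a single plane. In section~\ref{end} we use a Mori program to find generators of $\N(X)$, and reach a contradiction by the Hodge--Riemann relations. We then prove Th.~\ref{main} and give examples. Contractions of type $(n-1,k)$ with $k\geq 3$ are not treated here.

\section{Preliminaries}

In this section $X$ is a smooth Fano variety of dimension $n$. For a closed subset $Z\subseteq X$, we write $N(Z)$ for the subspace of $\N(X)$ spanned by the curves in $Z$; this is $\N(Z,X)$ in \cite{Cas09}. Brackets $\langle\ \rangle$ denote linear span.

\medskip

\noindent{\bf Families of rational curves.}
The \emph{degree} of a curve is its anticanonical degree. A \emph{line} (respectively, a \emph{conic}) is an irreducible rational curve of degree $1$ (respectively, $2$).

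We use stable maps of genus zero \cite{FP}. A stable map is \emph{unbroken} if it is the normalization of an irreducible curve, and \emph{broken} otherwise. A \emph{family} $V$ is an irreducible component of some $\overline{M}_{0,0}(X,\beta)$ whose general member is unbroken; we set $[V]:=\beta$. There are finitely many families of each degree. We denote by $\pi\colon U\to V$ the universal curve and by $e\colon U\to X$ the evaluation. We write $\Lo(V)$ for $e(U)$, and $\Lo(V)_Z$ for the union of the members that meet $Z$.

The family is \emph{covering} if $\Lo(V)=X$. Its general member is then free, so it has degree at least $2$, avoids any given subset of codimension $2$, and is transverse to any given prime divisor \cite[II.3]{Kol}.

We use the following standard facts. In (F2) and (F3), $M$ is a closed set of stable maps of class $\beta$, all meeting a closed subset $Z$.
\begin{enumerate}[(F1)]
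\item Every component of $\overline{M}_{0,k}(X,\beta)$ has dimension at least $n-3+\deg\beta+k$. Near a nodal stable map, the locus where a given node persists is defined by one equation \cite[II.1.7]{Kol}, \cite{FP}.
\item $N(\Lo(M))$ lies in the span of $N(Z)$ and of the classes of the components of the members of $M$ \cite[Lemma~4.1]{ACO}.
\item If no member of $M$ is broken and $\beta\notin N(Z)$, then finitely many members pass through any point outside $Z$, so $\dim\Lo(M)=\dim M+1$. In particular, let $V$ be a family with $[V]\notin N(Z)$ whose members meeting $Z$ are unbroken. If $Z$ has pure dimension, every component of $\Lo(V)_Z$ has dimension at least $\dim Z+\deg V-1$ \cite[Lemma~5.4 and its proof]{ACO}.
\item If $V$ has no broken member, the class of any curve in $\Lo(V)_Z$ is the sum of a multiple of $[V]$ and of a non-negative multiple of the class of a curve in $Z$ \cite[Lemma~5.1]{ACO}.
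\end{enumerate}
Since $X$ is smooth, if $Z$ has pure codimension $c$, then every component of $e^{-1}(Z)$ has codimension at most $c$ in $U$.

\begin{lemma}\label{smooth}
Let $Z\subset X$ be closed of pure codimension $c$. Let $\gamma$ be an irreducible rational curve of degree $c-1$ through a point $p\in Z$, and let $w$ be a line meeting $\gamma$ outside $Z$. Assume that:
\begin{enumerate}[$(i)$]
\item $[\gamma]\notin N(Z)$, and no broken stable map of class $[\gamma]$ meets $Z$;
\item $[w]\notin N(Z)+\R[\gamma]$;
\item $\gamma$ is not contained in the union of the lines of class $[w]$.
\end{enumerate}
Then $(\gamma\cup w,p)$ belongs to an irreducible closed set $M$ of pointed stable maps, all sending the marked point to $Z$, such that $\dim\Lo(M)\geq n-1$.
\end{lemma}
\begin{proof}
Let $M$ be a component through $(\gamma\cup w,p)$ of the inverse image of $Z$ in $\overline{M}_{0,1}(X,[\gamma]+[w])$. By (F1), $\dim M\geq n-2$. Let $\Delta\subseteq M$ be a component, through the same point, of the locus where the node persists. It has codimension at most $1$, and its general member has the form $\gamma_t\cup w_t$, with the marked point on $\gamma_t$ and the node outside $Z$.

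Let $Z'$ be the union of the rational curves of class $[\gamma]$ meeting $Z$. By (F2) and $(ii)$ we have $[w]\notin N(Z')$, so $w_t\cap Z'$ is finite. By (F3), $w_t$ determines $\gamma_t$ and the marked point up to finitely many choices. So the lines $w_t$ vary in dimension $\dim\Delta$. They all meet $Z'$, and by (F3) they sweep out a set of dimension $\dim\Delta+1$.

If $\Delta=M$ we are done. Otherwise the general member of $M$ has irreducible domain, and $\Lo(M)$ is irreducible. It contains $\gamma$, and also a closed union of lines of class $[w]$ of dimension at least $n-2$. We conclude by $(iii)$.
\end{proof}

\noindent{\bf Mori programs.}
The variety $X$, and the target of any divisorial elementary contraction of $X$, are Mori dream spaces \cite{BCHM,HK}. So their cones of curves are polyhedral, all extremal rays can be contracted, and one can run a Mori program for any divisor.

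\begin{proposition}[\cite{Cas12}, Prop.~2.4; \cite{Cas09}, Lemma~3.8 and its proof]\label{mmp}
Every divisor on $X$ has a Mori program $X=X_0\dasharrow X_1\dasharrow\cdots$ in which all the extremal rays are $K$-negative. Each $X_i$ is terminal. It has a closed subset $A_i$ of codimension at least $2$, whose complement is the image of the open subset of $X$ untouched by the preceding steps. If $\Gamma\not\subset A_i$ is an irreducible curve, then $-K_{X_i}\cdot\Gamma$ is at least the degree of its transform in $X$, and is strictly larger if $\Gamma$ meets $A_i$.
\end{proposition}

\begin{thm}\label{length}
Let $f$ be a birational contraction of a terminal projective variety $X'$, with $-K_{X'}$ relatively ample.
\begin{enumerate}[$(i)$]
\item If a fiber has dimension $1$, each of its components containing a smooth point of $X'$ is a rational curve of degree at most $1$.
\item Let $S$ be a $2$-dimensional component of the fiber over a general point of a component of $f(\Exc(f))$. Let $\widetilde S$ be the minimal resolution of its normalization, and $P$ the pull-back of $-K_{X'}$ to $\widetilde S$. Then $(K_{\widetilde S}+P)\cdot P<0$.
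\end{enumerate}
\end{thm}
\noindent Part $(i)$ is \cite[Lemma~1.1]{Ish}, whose proof is local on the target. Part $(ii)$ is the Lemma of \cite{Kaw}, applied after cutting the target with general hyperplanes.

\medskip

\noindent{\bf The Lefschetz defect.}
This is the maximum $\delta_X$ of the codimension of $N(D)$ in $\N(X)$, over all prime divisors $D\subset X$.

\begin{thm}[\cite{Cas12}, Th.~1.1; \cite{CRS}, Th.~1.4 and \S\S3--4]\label{defect}
We have $\delta_X\leq 8$. If $\delta_X\geq 4$, then $X\cong S\times T$ with $S$ a del Pezzo surface.

If $\delta_X=3$, there is a $\pr^2$-bundle $P\to T$ over a smooth Fano variety with $\rho_T=\rho_X-4$, such that $X$ is the blow-up of $P$ along three disjoint smooth subvarieties $S_1,S_2,S_3$, each finite and surjective over $T$. Moreover:
\begin{enumerate}[$\bullet$]
\item for each $i$ there is a $\pr^1$-subbundle $P_i\subset P$ disjoint from $S_i$, whose transform in $X$ is isomorphic to $P_i$;
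\item $P_i-P_j$ is linearly equivalent to the pull-back of a divisor $M_{ij}$ on $T$ such that $-K_T\pm M_{ij}$ are ample;
\item if every $M_{ij}$ is numerically trivial, then $X\cong S\times T$ with $S$ a del Pezzo surface.
\end{enumerate}
\end{thm}
\noindent In the notation of \cite{CRS}, $P_i=F_i$ in Construction A, while $P_1=D$ and $P_2=P_3=H_0$ in Construction B.

\section{Lines meeting the exceptional divisor}\label{lines}

Until the end of the proof of Th.~\ref{four} we work in the following setting.

\smallskip

\noindent $(*)$ \emph{$X$ is a smooth Fano variety of dimension $n\geq 5$, $\ph\colon X\to Y$ is an elementary contraction of type $(n-1,2)$, and every prime divisor $D\subset X$ has $\dim N(D)\geq 5$.}

\smallskip

Set $E:=\Exc(\ph)$, $B:=\ph(E)$, and $F_b:=\ph^{-1}(b)$ for $b\in B$. Let $\ell$ be the class of a curve contracted by $\ph$. For an irreducible curve $C\subset B$, the space $N_C:=N(\ph^{-1}(C))$ is a plane containing $\ell$.

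The \emph{trace} of a closed subset $Z\subseteq X$ is $\tr Z:=\ph(Z\cap E)$. We call $Z$ \emph{horizontal} if $\tr Z=B$; in this case $N(E)\subseteq N(Z)+\R\ell$. So $(*)$ gives the following, which we use constantly together with (F2):
\begin{equation}\tag{$**$}
\dim(N(Z)+\R\ell)\leq 4\ \Longrightarrow\ \dim Z\leq n-2\text{ and $Z$ is not horizontal.}
\end{equation}

\begin{remark}\label{choice}
By the Hodge index theorem, the classes of the very ample sections of $B$ span $\ph_*N(E)$. Let $b\in B$, and let $\Pi\ni\ell$ be a subspace of dimension at most $4$. Then a general member through $b$ of a suitable very ample system is an irreducible curve $C\subset B$ with $N_C\cap\Pi=\R\ell$. We say that $C$ is \emph{transverse to $\Pi$}. Note that $\ph^{-1}(C)$ has pure codimension $2$.
\end{remark}

\begin{remark}\label{neg}
Let $Z\not\subset E$ be irreducible of codimension $2$ and not horizontal. Then $Z\cap E$ has pure dimension $n-3\geq 2$, so it is covered by curves contracted by $\ph$.

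Let moreover $D\neq E$ be a horizontal prime divisor, so that $D\cdot\ell>0$. Then for every $b\in\tr Z$, some component of $D\cap Z$ meets $F_b$ and is not contained in $E$. Otherwise, over a neighborhood of $b$, the pull-back of $D$ to the normalization of $Z$ would be effective, exceptional and relatively ample. This contradicts the negativity lemma \cite[Lemma~3.39]{KM}.
\end{remark}

\begin{lemma}\label{types}
Let $W$ be a family without broken members, such that $[W]\notin\R\ell$ and $L:=\Lo(W)$ meets $E$. Then $W$ is a family of lines, of one of the following types.
\begin{itemize}
\item[$(0)$] $E\cdot W=0$, and $L$ is a non-horizontal prime divisor with $L\cdot\ell=0$.
\item[$(s)$] $E\cdot W>0$, $L\not\subset E$ is not horizontal, $\dim L=n-2$, and $N(L)=\langle\ell,[W]\rangle$. For every $x\in L$, $\Lo(W)_x$ has pure dimension $2$.
\item[$(h)$] $E\cdot W>0$, and $L\neq E$ is a horizontal prime divisor.
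\end{itemize}
The members contained in $E$ never sweep out a horizontal set. In types $(0)$ and $(s)$, $\tr L$ is a union of curves $C$ with $N_C=\langle\ell,[W]\rangle$, and no curve occurs for both types.
\end{lemma}
\begin{proof}
Take a curve $C$ through a point of $\tr L$, transverse to $\langle\ell,[W]\rangle$. By (F3) and $(**)$, the set $\Lo(W)_{\ph^{-1}(C)}$ is not horizontal, its dimension is $n-2$, and $\deg W=1$. In particular $L\neq X$.

If the members contained in $E$ swept out a horizontal set, so would a one-parameter subfamily. This would give a horizontal surface $\Sigma$ with $\dim N(\Sigma)\leq 2$, against $(**)$.

Let $x\in L$ and let $S$ be a component of $\Lo(W)_x$. Then $N(S)=\R[W]$, so $\ph$ is finite on $S$, and $\dim(S\cap E)\leq 1$ by $(**)$. By (F1) and (F3), $\dim S\geq n-\dim L$.

Suppose that $E\cdot W\leq 0$ or $L\subseteq E$. Then the members meeting $E$ lie in $E$. Taking $x\in E$ we get $\dim S=1$ and $\dim L=n-1$. Since $L$ is not horizontal, we have $L\neq E$, $E\cdot W=0$ and $L\cdot\ell=0$. This is type $(0)$, and $L\cap E=\ph^{-1}(\tr L)$ is a union of members.

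In the remaining case $S$ meets $E$, so $\dim S\leq 2$ and $\dim L\geq n-2$. If $L$ is horizontal, it strictly contains $\Lo(W)_{\ph^{-1}(C)}$, and we have type $(h)$. Otherwise $e^{-1}(E)$, whose components have dimension at least $n-2$, maps to a subset of $B$ of dimension at most $1$. So for $b\in\tr L$ the members meeting $F_b$ vary in dimension at least $n-3$. All members meet the inverse image of some component of $\tr L$, so $\dim L=n-2$ by $(**)$. Now (F3) gives $L=\Lo(W)_{F_b}$, and we have type $(s)$. For $x\in L\cap E$, the set $S\cap E$ contains a curve through $x$, which is not contracted and is positive on $E$.

This proves the description of $\tr L$. Finally, if a curve $C$ occurs in type $(0)$, then by (F4) with $Z=F_c$, $c\in C$, the divisor $E$ is non-positive on every curve in $\ph^{-1}(C)$. So $C$ does not occur in type $(s)$.
\end{proof}

\begin{proposition}\label{noh}
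There is no family of type $(h)$.
\end{proposition}
\begin{proof}
Let $V$ be such a family, and set $D:=\Lo(V)$ and $\Pi:=\langle\ell,[V]\rangle$.

\smallskip

\emph{Step 1. If $Z\not\subset E$ is irreducible of codimension $2$, meets $E$, and has $\dim N(Z)\leq 3$, then $[V]\in N(Z)$.}

Suppose not. By Rem.~\ref{neg}, $\ell\in N(Z)$ and $D\cap Z$ has a component $Z_1\not\subset E$. Choose an irreducible closed $\Omega\subset U$ with $e(\Omega)=Z_1$. Then $\dim\Omega\geq n-3\geq 2$, and $\pi$ is finite on $\Omega$. The lines parametrized by $\pi(\Omega)$ all meet $E$, and by $(**)$ their union is not horizontal. So through a general point of $\Omega$ there is a curve $\Omega'$ whose lines meet a fixed fiber $F_b$. By (F3), $e(\Omega')$ is a curve. It lies in $Z\cap\Lo(V)_{F_b}$ and not in $E$, so its class belongs to $N(Z)\cap(\Pi\sm\R\ell)$. Thus $[V]\in N(Z)$.

\smallskip

\emph{Step 2. Every line $w$ with $E\cdot w\neq 0$ has class in $\Pi$.}

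For type $(s)$, apply Step 1 to the locus of the family. If $W$ has type $(h)$, choose $C$ transverse to $\Pi+\R[W]$, and apply Step 1 to a component of $\Lo(W)_{\ph^{-1}(C)}$ not contained in $E$. We get $[V]\in N_C+\R[W]$, hence $[W]\in\Pi$.

\smallskip

\emph{Step 3. There is a family of lines $W$ with $[W]\notin\Pi$, $E\cdot W=0$ and $D\cdot W>0$.}

Let $\psi\colon Y\to Y'$ be the contraction of an extremal ray which is positive on $\ph(D)$. Suppose that this ray contains $\ph_*[V]$. Then its locus contains $\ph(D)$, so $\psi$ is of fiber type and $Y'=\psi(\ph(D))=\psi(B)$. Hence some prime divisor of $X$ is mapped to a point or a curve of $Y'$. As $\rho_X-\rho_{Y'}=2$, this contradicts $(*)$.

So the ray is the image of an extremal ray of $\NE(X)$ not contained in $\Pi$. Let $W$ be a family of rational curves of minimal degree in the latter; it has no broken member. Lemma~\ref{types} and Step 2 give $E\cdot W=0$, hence $D\cdot W>0$. Thus a member of $W$ meets some line $v$ of $V$. Choose $C$ through a point of $\tr v$, transverse to $\Pi+\R[W]$. Applying (F3) and $(**)$ to $W$ and $Z=\Lo(V)_{\ph^{-1}(C)}$, we find $\deg W=1$.

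\smallskip

\emph{Step 4.} We look for a line $v$ of $V$ which meets a line of class $[W]$ outside $E$, and is not contained in the union of such lines. If no line of class $[W]$ meets $E$, the line $v$ above will do.

Otherwise we may assume that $W$ has type $(0)$, with locus $L$. If $L\cdot V\leq 0$, then $L\cap D\subseteq\Lo(V)_{L\cap E}$ and $L=\Lo(W)_{L\cap D}$. This gives $N(L)\subseteq\Pi+\R[W]$, against $(*)$. So $L\cdot V>0$. By $(**)$, the trace of a general $v$ avoids the finitely many curves occurring in type $(0)$, so a general $v$ is as required.

Now apply Lemma~\ref{smooth} to $\gamma=v$ and $Z=\ph^{-1}(C)$, where $C$ meets $\tr v$ and is transverse to $\Pi+\R[W]$. A broken stable map of class $[V]+[W]$ consists of two lines, one of which is positive on $E$. By Step 2 we get $N(\Lo(M))\subseteq N_C+\Pi+\R[W]$. This contradicts $(**)$.
\end{proof}

We call \emph{special} the finitely many curves of $B$ that occur in Lemma~\ref{types}. A line meeting $F_b$ is contained in $F_b$, unless $b$ lies on a special curve. If $c$ is a general point of a special curve $C$, every line meeting $F_c$ has class in $N_C$.

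\section{Conics meeting a general fiber}\label{conics}

A family of conics $V$ is \emph{horizontal} if $[V]\notin\R\ell$ and $\Lo(V)$ is horizontal. Fix a dense affine open subset $B^0\subset B$ over which the fibers of $\ph$ have dimension $n-3$. We take it disjoint from the special curves, and from the traces of the non-horizontal loci of families of conics.

Let $b\in B^0$. A stable map of degree $2$ which meets $F_b$ and is not contained in it is unbroken, and belongs to a horizontal family. For such a family $V$, by (F3) and $(**)$ the set
$$Z_V(b):=\Lo(V)_{F_b}$$
has pure dimension $n-2$, and $\dim V=n-1$. Since $Z_V(b)$ is not horizontal, it contains curves contracted by $\ph$, so $N(Z_V(b))=\langle\ell,[V]\rangle$.

Horizontal families exist. Indeed, $X$ is rationally connected, so we can take a rational curve of minimal degree $d$ among those meeting $F_b$ and not contained in it. Then $d\geq 2$, while (F3) and $(**)$ give $n-4+d\leq n-2$.

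\begin{lemma}\label{onepoint}
Let $V$ be a horizontal family of conics. Then $\Lo(V)$ is either $X$ or a prime divisor different from $E$, and $E\cdot V\geq 0$.
\begin{enumerate}[$(i)$]
\item If $E\cdot V=0$, then $V$ is covering.
\item If $E\cdot V>0$, then $Z_V(b)\not\subset E$ for general $b$, and every unbroken member not contained in $E$ meets $E$ in a single point. If moreover $V$ is covering, then $E\cdot V=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The locus of $V$ strictly contains $Z_V(b)$, so its codimension is at most $1$. It is not $E$, because the members meeting $F_b$ would then vary in dimension $n-2$. Hence $E\cdot V\geq 0$.

If $Z_V(b)\subset E$ for general $b$, then these sets are dense in $E$, so $V$ is covering. This gives $(i)$. It also gives the first claim of $(ii)$, because the general member of a covering family with $E\cdot V>0$ meets $E$ at general points.

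Assume that $E\cdot V>0$. By a dimension count, a general member has a point $p$ mapping to some $F_b$ with $b\in B^0$. Suppose that a second point $p'$ of its normalization maps to $E$. Move the member keeping $p$ in $F_b$; this gives $n-3\geq 2$ parameters. The image of $p'$ in $B$ stays in $\tr Z_V(b)$, which has dimension at most $1$. So it is constant along a one-parameter subfamily. We obtain a $\pr^1$-bundle over a complete curve, mapping generically finitely to $Y$, with two distinct contracted sections. This is impossible, since a ruled surface has at most one negative curve.

So the general member meets $E$ in a single point of its normalization. As $e^{-1}(E)$ has pure codimension $1$, the same holds for every unbroken member not contained in $E$. The last claim follows by transversality.
\end{proof}

\begin{lemma}\label{positive}
If $V$ and $V'$ are horizontal families of conics, both positive on $E$, then $\langle\ell,[V]\rangle=\langle\ell,[V']\rangle$.
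\end{lemma}
\begin{proof}
It is enough to find $b,b'\in B^0$ and a point of $Z_V(b)\cap Z_{V'}(b')$ outside $E$. Indeed the intersection has dimension at least $n-4\geq 1$ there, so the two planes share a class not in $\R\ell$. If both families are covering, a general point of $X$ will do.

Suppose that $D':=\Lo(V')$ is a divisor, and let $b$ be general. By Rem.~\ref{neg} there is a curve of points $x_t\in D'\cap Z_V(b)$, with $x_0\in F_b$ and $x_t\notin E$ for $t\neq 0$. For $t$ near $0$, the members of $V'$ through $x_t$ are unbroken and sweep out a surface $S_t$. A component of the closure of this family of surfaces is a threefold through $(x_0,0)$, and the inverse image of $E$ has dimension at least $2$ at that point. On the other hand $\dim(S_0\cap E)\leq 1$, because $N(S_0)=\R[V']$. So for small $t\neq 0$, the surface $S_t$ meets $E$ close to $x_0$. Thus $x_t\in Z_{V'}(b')$ for some $b'\in B^0$.
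\end{proof}

\begin{proposition}\label{plane}
There is a plane $\Pi\ni\ell$ containing the classes of all horizontal families of conics. If one of these families is trivial on $E$, then $\Pi$ also contains the classes of all lines of type $(s)$.
\end{proposition}
\begin{proof}
Let $\Pi^+$ be the span of $\ell$ and of the horizontal families of conics which are positive on $E$. By Lemma~\ref{positive}, $\dim\Pi^+\leq 2$. So we may assume that there is a horizontal family $V$ with $E\cdot V=0$.

Some extremal ray of $\NE(X)$ is positive on $E$. By Lemma~\ref{types} and Prop.~\ref{noh}, it contains a family of type $(s)$. Let $W$ be any family of type $(s)$, and $L$ its locus.

\smallskip

\emph{Step 1. Every line $w$ with $E\cdot w=0$ which meets $L$ has class in $N(L)+\Pi^+$.}

Suppose not. We first reduce to the case $w\cap E=\emptyset$. If $w$ meets $E$, it belongs to a family of type $(0)$, with locus $L_0$, and $\tr L\cap\tr L_0$ is finite. The divisor $L_0$ meets $L$ without containing it, and $L_0\cdot\ell=0$, so $L_0\cdot W>0$. By (F3), a general member of $W$ avoids any given fiber of $\ph$, so it meets $L_0$ outside $E$. We replace $w$ by a line of its family through such a point.

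Let now $x\in w\cap L$. The trace of $\Lo(W)_x$ contains a special curve $C$, so some member $\gamma$ of $W$ through $x$ meets $F_c$, with $c\in C$ general. Apply Lemma~\ref{smooth} with $p\in\gamma\cap F_c$ and $Z=\ph^{-1}(C')$, where $C'\ni c$ is transverse to $N(L)+\R[w]$. Condition $(iii)$ holds because the lines meeting $F_c$ have class in $N_C=N(L)$.

If the marked points of $M$ dominate $C'$, then $[\gamma]+[w]$ is the class of a horizontal family of conics. So it lies in $\Pi^+$, against our assumption. Otherwise all members of $M$ meet $F_c$. Then $N(\Lo(M))\subseteq N(L)+\R[w]$, against $(**)$.

\smallskip

\emph{Step 2. $[V]\in N(L)$.}

Suppose not. In a broken member of $V$, either one line is contracted by $\ph$, or both are trivial on $E$. By Step 1, $N(\Lo(V)_L)\subseteq N(L)+\Pi^++\R[V]$, so $\dim\Lo(V)_L\leq n-2$.

Let $c$ be a general point of a curve $C\subseteq\tr L$. No broken member of $V$ meets $F_c$: the first kind would give $[V]\in N_C$, and the second would make $C$ occur in type $(0)$. Since $V$ is covering, through a general point of $L$ there is then an unbroken member. It is not contained in $L$. So a component of $\Lo(V)_L$ strictly contains $L$, a contradiction.

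\smallskip

By Step 2, the families of type $(s)$ and the horizontal families trivial on $E$ all lie in $\Pi:=\langle\ell,[V]\rangle$. Suppose that $V'$ is a horizontal family positive on $E$. Each of its broken members contains a line of type $(s)$. Choose $C$ transverse to $\langle\ell,[V']\rangle$. Then $Z:=\Lo(V')_{\ph^{-1}(C)}$ has $N(Z)\subseteq N_C+\Pi+\R[V']$, so $\dim Z=n-2$. Hence infinitely many of the sets $Z_{V'}(b)$, $b\in C\cap B^0$, have a common component. Its trace contains $C$, against the choice of $C$. So there is no such $V'$.
\end{proof}

From now on $\Pi$ is this plane. For $b\in B^0$, let $Z(b)$ be the union of the sets $Z_V(b)$ over all horizontal families, so that $N(Z(b))=\Pi$. Let $\Lambda\subset X$ be the union of the lines whose class is not in $\Pi$; it is closed.

\begin{corollary}\label{disjoint}
Let $b\in B^0$. Then $Z(b)\cap\Lambda=\emptyset$. For every horizontal family $V$ we have $N(\Lo(V)_{Z(b)})\subseteq\Pi$, and $Z(b)\cap Z(b')=\emptyset$ for general $b'$.
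\end{corollary}
\begin{proof}
Suppose that a line $w$ with $[w]\notin\Pi$ meets a conic $\gamma$ of a horizontal family, with $\gamma\cap F_b\neq\emptyset$. Apply Lemma~\ref{smooth} with $Z=F_b$. Each broken member of $M$ is the union of a line and of a conic of a horizontal family. So $N(\Lo(M))\subseteq\Pi+\R[w]$, against $(**)$. The other statements follow from (F2) and $(**)$.
\end{proof}

\section{Elementary contractions of type $(n-1,2)$}\label{end}

We keep the setting $(*)$. Our first goal is to cover $B$ by images of conics.

\begin{lemma}\label{inE}
There are a horizontal family $V$ and an irreducible complete curve $J\subset V$ such that all members of $J$ lie in $E$, the general one is unbroken, and their images cover $B$.
\end{lemma}
\begin{proof}
Suppose not. After shrinking $B^0$, every conic in $E$ which meets $\ph^{-1}(B^0)$ is contracted by $\ph$. Let $V$ be a horizontal family. Then $E\cdot V>0$, and Lemma~\ref{onepoint} gives $Z_V(b)\cap E\subseteq F_b$ for $b\in B^0$.

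The family $V$ is covering. Otherwise the members through a point of $Z_V(b)\cap F_b$ would sweep out a surface on which $\ph$ is finite, and which meets $F_b$ in a curve. So $e$ is generically finite. It contracts finitely many prime divisors of $U$. We shrink $B^0$, keeping it affine, so that it avoids the traces of those among their images which are not horizontal.

Replace $V$ by its normalization. The members meeting $\ph^{-1}(B^0)$ form an open subset $V^0$. Set $U^0:=\pi^{-1}(V^0)$. Taking the trace of a member defines a proper morphism $\beta\colon U^0\to B^0$. We claim that
$$e^{-1}(Z_V(b))\cap U^0=\beta^{-1}(b)\quad\text{for every }b\in B^0.$$
Let $\Omega$ be a component of $e^{-1}(Z_V(b))$ meeting $U^0$; its dimension is at least $n-2$. If the general member of $\pi(\Omega)$ lies in $Z_V(b)$, then it meets $F_b$, and $\Omega\subseteq\beta^{-1}(b)$. Otherwise the closure of $\pi^{-1}(\pi(\Omega))\cap U^0$ has dimension at least $n-1$. By Cor.~\ref{disjoint} and $(**)$, it is a divisor contracted by $e$, with non-horizontal image. This is excluded by the choice of $B^0$, and the claim follows.

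So the sets $Z_V(b)$ are pairwise disjoint. The components of $e^{-1}(Z_V(b))$ lying in $U\sm U^0$ have dimension at least $n-2$, while $\dim(U\sm U^0)\leq n-1$. Since $b$ varies in a surface, there are no such components for general $b$. Fix such a point $b$. Then $Z:=Z_V(b)$ is contained in the open set $X^0:=X\sm e(U\sm U^0)$.

Let $\Gamma$ be a rational curve of minimal degree among those meeting $Z$ and not contained in it, and pick $x\in(\Gamma\cap X^0)\sm Z$. The set $\beta(e^{-1}(x))$ is complete, hence finite, and does not contain $b$. Choose a regular function $u$ on $B^0$ vanishing at $b$ and nowhere on this set. The norm of $u\circ\beta$ under $e$ is a rational function on $X$. It is regular on $X^0$, vanishes on $Z$, and does not vanish at $x$. Let $H$ be the closure of its divisor of zeros in $X^0$. Then $H\cdot\Gamma>0$. But $H$ is linearly equivalent to a divisor disjoint from $Z$, so $H$ is trivial on $\Pi$.

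Therefore $[\Gamma]\notin\Pi$, and $\deg\Gamma\geq 2$ by Cor.~\ref{disjoint}. By minimality, no broken stable map of class $[\Gamma]$ meets $Z$. By (F3), the deformations of $\Gamma$ meeting $Z$ sweep out a set of dimension at least $n-1$, against $(**)$.
\end{proof}

We fix $V$ and $J$ as in Lemma~\ref{inE}.

\begin{lemma}\label{special}
For every special curve $C$ with $N_C\neq\Pi$, there is a line $l$ of type $(0)$ such that $N_C\subset\Pi+\R[l]$.
\end{lemma}
\begin{proof}
Suppose that this fails for $C$. Then $C$ occurs in type $(s)$, so $E\cdot V>0$ by Prop.~\ref{plane}.

\smallskip

\emph{Step 1. $C$ is the image of a component of a broken member of $J$.}

Let $C'\subset B$ be a general very ample curve. A general member of $J$ lies in a component of $Z_V(b)$ for some $b\in C'\cap B^0$. Such a component is not horizontal, so it contains finitely many members of $J$. Hence $\Lo(V)_{\ph^{-1}(C')}$ has a component $D$ of dimension at least $n-1$ containing all members of $J$. Either $D\supseteq E$, or $D$ is a divisor with $D\cdot\ell>0$.

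Let $c\in C$ be general; in particular $c\notin C'$. The fiber $F_c$ is connected of dimension $n-3\geq 2$, and is locally defined in $X$, as a set, by three equations. By \cite{Har} it is connected in codimension one. Therefore $D\cap F_c$ is connected. It meets $\Lambda$, because $\Lambda\cap F_c$ contains a curve by Rem.~\ref{neg}.

Consider the members of $V$ that meet $F_c$. A broken one contains a line with class in $N_C\sm\Pi$, so it lies in $\Lambda$. It follows also that $N(\Lo(V)_{F_c})\subseteq\Pi+N_C$. So the unbroken ones contained in $E$ are mapped onto finitely many curves $C_i\ni c$. These differ from $C$, and $c$ is general, so each $C_i$ contains a point $b_i\in B^0$. Hence these members lie in $Z':=\bigcup_i Z(b_i)$.

Every point of $D\cap F_c$ lies on a member of $V$ which also meets $\ph^{-1}(C')$. By Lemma~\ref{onepoint}, that member is broken or contained in $E$. So $D\cap F_c\subseteq\Lambda\cup Z'$. These two closed sets are disjoint by Cor.~\ref{disjoint}, hence $D\cap F_c\cap Z'=\emptyset$. Thus no unbroken member of $J$ meets $F_c$, which proves Step 1.

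\smallskip

Let $w\cup w'$ be this member, with $\ph(w)=C$. Then $[w]\in N_C\sm\Pi$, $[w']\notin N_C$, and $N_C$ lies both in $\Pi+\R[w]$ and in $\Pi+\R[w']$. By our assumption, both lines have type $(s)$. So $E\cdot V\geq 2$. By Lemma~\ref{onepoint}, $\Lo(V)$ is a divisor, and the fibers of $e$ have no isolated points.

\smallskip

\emph{Step 2. $\Lo(V)$ contains the locus $L$ of a family of lines of class $[w]$.}

By (F1), $w\cup w'$ belongs to an irreducible subset of $V$ of dimension at least $n-2$, with members $w_t\cup w'_t$. Let $L$ and $L'$ be the loci of families containing the lines $w_t$ and $w'_t$ respectively. Since $[w]\notin N(L')$, the set $w_t\cap L'$ is finite. Through each of its points, $w'_t$ varies in dimension at most $1$. So the lines $w_t$ vary in dimension at least $n-3$. They meet $L'$, so by (F3) they cover $L$.

\smallskip

\emph{Step 3.} Let $x\in L$ be general. If an unbroken member of $V$ passed through $x$, then $e^{-1}(L)$ would have a component of dimension at least $n-1$ on which $\pi$ is generically finite. All members of $V$ would then meet $L\subseteq\Lambda$, against Cor.~\ref{disjoint}.

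So every member through $x$ is a union of lines $w_1\cup w_2$ with $x\in w_1$. Since $x$ is general, a locus of lines which contains $x$ contains $L$. So all lines through $x$ have class in $N_C$, and by our assumption they have type $(s)$. In particular $[w_2]\notin N_C$, and the locus $L_2$ of a family containing $w_2$ does not contain $x$.

Only finitely many lines $w_1$ occur. Otherwise, by (F3), some $L_2$ would contain a curve with class proportional to $[w_1]$, and would therefore meet $E$. Type $(s)$ would give $[w_1]\in\langle\ell,[w_2]\rangle$, which is false. Type $(0)$ is excluded by our assumption, since $N_C\subset\Pi+\R[w_2]$.

Each $w_1$ meets each $L_2$ in a finite set. Hence every surface $S\subseteq\Lo(V)_x$ is contained in a union of lines $w_2$ through a fixed point, and $N(S)=\R[w_2]$. Choose $H\in\Pi^\perp$ with $H\cdot w>0$. Then $H\cdot w_1>0>H\cdot w_2$, so $H\cdot(-K_X)\cdot S<0$ for every such $S$.

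On the other hand, for a general $x'\in\Lo(V)$ all members through $x'$ are unbroken. They sweep out a surface on which $H$ is numerically trivial. Specializing $x'$ to $x$, we get a non-zero effective $2$-cycle in $\Lo(V)_x$ on which $H\cdot K_X$ has degree zero. This is a contradiction.
\end{proof}

The next proof adapts the argument of \cite[Lemma~3.9]{Cas09} to fibers of dimension $2$.

\begin{lemma}\label{span}
$\N(X)$ is spanned by $\Pi$ and the classes of the lines of type $(0)$.
\end{lemma}
\begin{proof}
Otherwise some divisor $H\not\equiv 0$ vanishes on all these classes. By Lemma~\ref{special}, it vanishes on $N_C$ for every special $C$, and on every line meeting $E$. Changing sign if necessary, we may assume that $H$ is not pseudo-effective.

Run a Mori program for $H$ as in Prop.~\ref{mmp}. It ends with a contraction of fiber type. Let $f\colon X_i\to X'$ be the contraction of the first ray whose locus meets $E$. Then $X_i$ and $X$ are isomorphic near $E$, and $A_i\cap E=\emptyset$. The curves in $E$ contracted by $f$ are numerically proportional in $X$ and negative on $H$. So $\ph$ maps them onto non-special curves, and by $(**)$ every fiber of $f$ meets $E$ in dimension at most $1$.

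Suppose that $f$ is of fiber type. If its general fiber is a curve, it avoids $A_i$, and gives a covering family of conics in $X$ which is negative on $H$. This contradicts Prop.~\ref{plane}. Otherwise $E$ is covered by curves contracted by $f$. A suitable one-parameter family of them sweeps out a horizontal surface $\Sigma$ with $\dim N(\Sigma)\leq 2$, against $(**)$.

So $f$ is birational. No one-dimensional fiber meets $E$. Indeed, by Th.~\ref{length}$(i)$ and Prop.~\ref{mmp}, a component meeting $E$ would avoid $A_i$, and would be a line in $X$ negative on $H$. In particular no non-trivial fiber lies in $E$. So $E$ is $f$-ample, and all non-trivial fibers have dimension $2$.

Take $S$, $\widetilde S$ and $P$ as in Th.~\ref{length}$(ii)$, and let $C\subset B$ be the image of a curve in $S\cap E$. Since $P$ is nef and $K_{\widetilde S}+P$ is not, the cone theorem gives an extremal rational curve $\Gamma\subset\widetilde S$ with $P\cdot\Gamma<-K_{\widetilde S}\cdot\Gamma$. The image of $\Gamma$ in $S$ is a curve, because the resolution is minimal. It meets $E$, so $P\cdot\Gamma\geq 1$ by Prop.~\ref{mmp}. Thus $\Gamma$ is not a $(-1)$-curve.

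If $\Gamma$ is a fiber of a ruling, then $P\cdot\Gamma<2$, and $S$ is swept out by transforms of lines of $X$. Then $C$ is special, which is false.

So $\widetilde S\cong\pr^2$ and $P\cdot\Gamma<3$. The set $S\cap A_i$ is finite, being disjoint from $E$. Hence a general line of $\pr^2$ gives a curve in $X$ which meets $E$ and is negative on $H$. It must be a conic. Let $V'$ be a family containing these conics. It is not horizontal, since $[V']\notin\Pi$. So, for $c\in C$ general, its members meeting $F_c$ vary in dimension at least $n-2$. They are unbroken, because $C$ is not special. By (F3), $\dim\Lo(V')_{F_c}\geq n-1$, against $(**)$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{four}]
We assume $(*)$ and derive a contradiction. Let $W_1,\dotsc,W_s$ be the families of type $(0)$ with class outside $\Pi$, and let $D_1,\dotsc,D_s$ be their loci. By Cor.~\ref{disjoint} these are disjoint from $Z(b)$, so $D_j\in\Pi^\perp$.

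The classes in $\Pi^\perp$ come from $Y$, so we can set $(H,H'):=H\cdot H'\cdot B$ on this space. By Lemma~\ref{types}, $(H,D_j)$ is a positive multiple of $H\cdot W_j$. By Lemma~\ref{span}, no non-zero element of $\Pi^\perp$ is orthogonal to all the $D_j$. So \emph{the $D_j$ span $\Pi^\perp$}, and the form is non-degenerate. Moreover $\Pi^\perp$ vanishes on the curves covering $B$ given by $J$. By the Hodge index theorem, \emph{the form is negative definite}.

\smallskip

\emph{First case: $E\cdot V=0$.} We show that $X$ is not connected by chains of members of $V$. Set $E^*:=E\sm\bigcup_jD_j$. By Prop.~\ref{plane}, every line meeting $E^*$ has class in $\Pi$. So a member of $V$ meeting $E^*$ has all its components in $\Pi$, and is disjoint from every $D_j$. It lies in $E$, unless it is the union of a contracted line and a line of type $(s)$.

Let $G_0$ be the inverse image of the special curves of type $(s)$; it lies in $E^*$. Let $G_{m+1}$ be the union of $G_m$ and of the members of $V$ which lie in $E$ and meet $G_m$. By induction, $G_m$ is a closed subset of $E$, contained in $E^*$, with $N(G_m)\subseteq\Pi$. So a very general point of $E$ lies in $E^*\sm\bigcup_mG_m$. Every chain of members of $V$ starting at such a point stays in $E$.

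Hence the rationally connected quotient of $X$ with respect to $V$ \cite[IV.4.16]{Kol} has positive dimension. Pulling back a very ample divisor, we get a movable divisor $H\not\equiv 0$ with $H\cdot V=0$. Since $H\cdot\ell\geq 0$, there is $a\geq 0$ such that $H':=H+aE\in\Pi^\perp$.

An unbroken member of $J$ is disjoint from $D_j$. So every curve in $\tr D_j$ is the image of a component $w$ of a broken member $w\cup w'$ of $J$. Both lines have class outside $\Pi$, so they have type $(0)$ and their deformations cover divisors. Thus $H\cdot w\geq 0$ and $H\cdot w'\geq 0$. The sum is zero, so $H'\cdot w=0$, and $H'\cdot W_j=0$ for every $j$. By Lemma~\ref{span} we get $H\equiv-aE$, which is absurd.

\smallskip

\emph{Second case: $E\cdot V>0$.} Run a Mori program on $Y$ for the effective divisor $\sum_j\ph(D_j)$. It is an isomorphism outside the support of this divisor. It ends with a $\Q$-factorial variety $Y'$ on which the transform of the divisor is semiample. The pull-back of this transform to $X$ is a movable class $H=\sum_ja_jD_j$ with $a_j\geq 0$. Then $H\cdot W_j\geq 0$ for all $j$, so $(H,H)\geq 0$ and $H=0$. Thus every $D_j$ is contracted, and $\rho_{Y'}=1$.

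We now show that $Y'$ cannot contain the images of the disjoint sets $Z_V(b)$. This is a numerical variant of Sommese's restrictions on fibered ample divisors \cite{Som}.

Let $g\colon\widetilde X\to Y'$ be a projective resolution which coincides with $\ph$ over the complement of $\bigcup_j\ph(D_j)$. Let $Y_4\subset Y'$ be the intersection of $n-4$ general very ample divisors, and set $X_4:=g^{-1}(Y_4)$, a smooth $4$-fold. By \cite[Th.~1]{RS}, passing to a general very ample divisor preserves the class group of a normal projective variety of dimension at least $4$. So $\operatorname{Cl}(Y_4)$ has rank one, and $\rho_{X_4}=1+p$, where $p$ is the number of exceptional prime divisors of $X_4\to Y_4$.

Let $A$ be the pull-back to $X_4$ of an ample class, and let $\eta$ be ample on $X_4$. For general $b$, let $Z$ be the union of the components of $Z_V(b)$ not contained in $E$. It is non-empty by Lemma~\ref{onepoint}, and we view it in $\widetilde X$. Let $\zeta\in H^4(X_4,\Q)$ be the class of $Z\cap X_4$. Then $\zeta\cdot A^2>0$, and $\zeta^2=0$ by Cor.~\ref{disjoint}.

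An exceptional prime divisor $\Xi\subset X_4$ can meet $Z$ only if it lies in the transform of $E$. Recall that $\dim\tr Z\leq 1$. If $n\geq 6$, then $Z\cap E\cap X_4$ is empty. If $n=5$, this set is contracted to points, while such a $\Xi$ is mapped onto a curve. In both cases
$$\zeta\cdot A\cdot\Xi=0\ \text{ for every }\Xi,\qquad \zeta\cdot\Xi=0\ \text{ if $g(\Xi)$ is a point.}$$
For $d=0,1,2$, let $\Xi_d$ be a real combination of exceptional prime divisors whose images have dimension $d$. Cutting down to a surface, one has $A^d\cdot\eta^{2-d}\cdot\Xi_d^2<0$ unless $\Xi_d=0$. For $t\in\R$, the class
$$\xi:=t\zeta+A\cdot(\Xi_2+\Xi_1)+\eta\cdot\Xi_0$$
therefore satisfies $\xi^2=A^2\cdot\Xi_2^2+\eta^2\cdot\Xi_0^2\leq 0$.

Suppose that $\xi=0$. Intersecting with $A^2$ gives $t=0$, squaring gives $\Xi_2=\Xi_0=0$, and intersecting with $\eta\cdot\Xi_1$ gives $\Xi_1=0$. So the classes $\xi$ form a space of dimension $p+1$ on which the intersection form is negative semi-definite. However, by the Hodge--Riemann relations, the intersection form on the real span of the Hodge classes in $H^4(X_4,\Q)$ is non-degenerate, with exactly $\rho_{X_4}-1=p$ negative eigenvalues. This contradiction completes the proof.
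\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
We no longer assume $(*)$. Suppose that $\rho_X\geq 7$; then $\delta_X\geq 3$ by Th.~\ref{four}.

It is enough to show that $X\cong S\times T$ with $S$ a del Pezzo surface. Indeed the ray of $\ph$ then comes from one of the factors. It does not come from $S$, because $n-2>2$. So $\ph=\mathrm{id}_S\times\psi$, where $\psi$ sends a divisor to a point. Then $\rho_T\leq 3$ by \cite[Prop.~3.1]{Cas09}, and $\rho_X\leq 9+3$.

By Th.~\ref{defect} we may assume that $\delta_X=3$, so that $\rho_X=7$ and $\dim N(E)\geq 4$. We use the notation of that theorem. Let $h\colon X\to P$ be the blow-up, $\sigma\colon X\to T$ the projection, $E_i$ the exceptional divisor over $S_i$, and $\widetilde P_i$ the transform of $P_i$.

The divisors $E_i$ and $\widetilde P_i$ are $\pr^1$-bundles, and none of them is $E$. Indeed, the rulings cannot be contracted by $\ph$, since these divisors meet the fibers of $\sigma$ in curves while the non-trivial fibers of $\ph$ have dimension at least $2$. So if one of them were $E$, a ruled surface would map onto $B$, giving $\dim N(E)\leq 3$. Hence all of them are non-negative on $\ell$. Moreover, if one of them is positive on $\ell$, any divisor disjoint from it is disjoint from $E$, again because the non-trivial fibers of $\ph$ have dimension at least $2$.

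If $E_i\cdot\ell>0$, then $E$ is disjoint from $h^{-1}(P_i)$. So the divisor $h(E)$ is disjoint from $P_i$, which is impossible in a $\pr^2$-bundle. Thus $E_i\cdot\ell=0$ for all $i$.

If $\widetilde P_i\cdot\ell>0$, then $h(E)$ is disjoint from $S_i$. This gives $h(E)\equiv aP_i$ with $a\geq 0$, and $E\cdot\ell=a\widetilde P_i\cdot\ell\geq 0$, which is false. So $h^*P_i\cdot\ell=0$ for all $i$. It follows that $\sigma_*\ell\neq 0$ and $M_{ij}\cdot\sigma_*\ell=0$.

Now $\sigma$ maps a component of a general fiber $F_b$ onto a prime divisor of $T$ whose curves all have class in $\R\sigma_*\ell$. Since $\rho_T=3$ and $\dim T\geq 3$, by \cite[Lemma~3.1]{CD} there is a conic bundle on $T$, finite on this divisor, which contracts a face spanned by the rays of two smooth blow-ups with centers of codimension $2$. So $\N(T)$ is spanned by $\sigma_*\ell$ and two curves of anticanonical degree $1$. As $-K_T\pm M_{ij}$ are ample, $M_{ij}$ vanishes on these two curves as well. Hence $M_{ij}\equiv 0$ for all $i,j$, and $X\cong S\times T$.
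\end{proof}

\begin{example}\label{ex}
Let $n\geq 5$. Let $T$ be the blow-up of $\pr^{n-2}$ along a linear subspace of codimension $2$ and a point outside it. Then $T$ is Fano with $\rho_T=3$ \cite{BCW}. For any del Pezzo surface $S$, the variety $X=S\times T$ has an elementary contraction of type $(n-1,2)$, and $\rho_X=\rho_S+3$ takes every value from $4$ to $12$. When $\rho_S=9$, every prime divisor $D\subset X$ has $\dim N(D)\geq 4$, because $\delta_X\leq 8$. So the bound in Th.~\ref{four} is also optimal.

Let now $X'$ be a smooth Fano variety of dimension $n-1$ with $\rho_{X'}=5$, having an elementary contraction that sends a divisor onto $\pr^1$ \cite[Ex.~4.10]{Cas09}. Then $X=\pr^1\times X'$ has $\rho_X=6$, and has an elementary contraction that sends a divisor onto $\pr^1\times\pr^1$. If this contraction had the form described in Th.~\ref{main}, we would get $\rho_X\leq 2+3$. So the condition $\rho_X\geq 7$ cannot be weakened.
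\end{example}

\end{document}
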